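# Correlated noise tailoring for Robust Amplitude Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust amplitude estimation (RAE) uses Grover iterates to estimate expectation values on noisy quantum computers. Dalal and Katabarwa protected it from coherent errors by randomized compiling, which turns these errors into stochastic ones. The converted errors still damp the signal, and we show that accuracy $\epsilon$ can then cost $\Omega((\lambda_c+\lambda_s)/\epsilon^2)$ calls, where $\lambda_c$ and $\lambda_s$ are the coherent and stochastic error rates of an iterate. We remove the coherent term by correlating the twirling gates of different iterates. For unknown local coherent errors, our estimator has runtime $O(1/\epsilon+\lambda_s/\epsilon^2)$ down to an accuracy quadratic in the total error rate, with constants independent of circuit size. This runtime is optimal even on devices with no coherent error. For every $r$, a twirling schedule of polynomial length lowers the purely coherent part of the accuracy limit to order $\lambda_c^r$. The method needs one ancilla qubit, repeats no entangling gate, requires no calibration, and tolerates drift between shots.

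## I. Introduction

Variational algorithms [1] spend most of their time estimating expectation values. Direct averaging needs $O(1/\epsilon^2)$ samples for accuracy $\epsilon$, which is prohibitive for realistic molecules [2]. RAE [3] trades samples for depth. It assumes that each Grover iterate multiplies the signal by a fidelity $f$, and its predicted runtime is of order
$$\frac1\epsilon+\frac{\ln(1/f)}{\epsilon^2}.$$

Devices violate this exponential decay model, especially through coherent errors. One response is to refine the likelihood function or add parameters to it [4, 5]. Dalal and Katabarwa [6] instead tailored the noise by randomized compiling (RC) [7]. Their simulations and experiments showed reduced bias, and Gu *et al.* [8] proved that Pauli noise does not shift eigenphases at first order. Ref. [6] also identified the main limitation of RC: the tailored coherent errors lower $f$, until the likelihood carries no information.

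Coherent errors can also be cancelled. Some methods need a particular error structure or a characterization of the device, such as hidden inverses [9], context-aware compiling [10], and optimized deterministic twirls [11]. Composite gates handle unknown errors, but use each noisy interaction many times. The general sequence of Ref. [12] has up to 120 entangling pulses at first order and is nested for higher orders. This multiplies the stochastic error, and hence the runtime, by a factor that grows with the order.

We use the repetition that RAE already contains. An ancilla shifts the expectation value so that six iterates compose nearly to the identity. A gate then acts on almost the same state every six iterates, and its twirling gates can be chosen so that its coherent errors cancel between these visits. We call this *correlated compiling* (CC). Our main result, Theorem 3, is an estimator with runtime
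$$O\!\left(\frac1\epsilon+\frac{\lambda_s}{\epsilon^2}\right) \tag{1}$$
after a start-up cost independent of $\epsilon$. The implied constant is absolute, whatever the order of cancellation. To our knowledge, no earlier method cancels general unknown coherent errors in amplitude estimation without multiplying the stochastic ones.

The closest antecedent is the work of Kern and Alber [13], who embedded deterministic decoupling in random decoupling to obtain fourth-order decay in a quantum memory. Errors have been cancelled between Trotter steps by symmetry transformations [14], and adaptive amplitude shifts appear in Ref. [15]. Our contribution is to decouple all the gates of an arbitrary Grover iterate at once, to any order, while the signal keeps accumulating.

In §II we review RAE, define the noise model and bound the runtime of RC from below. In §III we introduce CC and determine its effect on the likelihood function. We analyse the estimator in §IV and conclude in §V. All results are analytical.

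## II. Noise in Robust Amplitude Estimation

This section fixes the algorithm and the noise model, and then quantifies what noise costs under RC.

### RAE algorithm

Let $P$ be a Pauli operator, $|A\rangle=A|0\rangle^{\otimes n}$ and $\Pi=\langle A|P|A\rangle=\cos\theta$. The Grover iterate is $G=AR_0A^\dagger P$, where $R_0$ reflects about $|0\rangle^{\otimes n}$. On the plane spanned by $|A\rangle$ and $P|A\rangle$, choose Pauli matrices so that $|A\rangle$ has Bloch vector $(\sin\theta,0,\cos\theta)$ and
$$P=\sigma_z\oplus P_\perp,\qquad G=e^{-i\theta\sigma_y}\oplus(-P_\perp). \tag{2}$$
This uses only $P=P^\dagger$ and $P^2=I$. RAE measures $P$ after $L$ iterates and models the probability of the outcome $\pm1$ as
$$\tfrac12\left[1\pm f^{L+1/2}\cos((2L+1)\theta)\right]. \tag{3}$$
Runtime is the number of calls to $A$ and $A^\dagger$. Calligraphic letters denote superoperators, and $\|\cdot\|$ is their diamond norm.

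### Noise model

As in RC, a circuit alternates easy cycles of single-qubit gates with hard cycles of Clifford entangling gates. Easy cycles are ideal; gate-independent errors on them can be absorbed into the hard cycles. Hard cycle $j$ acts as $\mathcal H_j\mathcal N_j$, where $\mathcal H_j$ is ideal and $\mathcal N_j$ is generated over $\tau\in[0,1]$ by
$$\sum_{a\in\mathsf A_j}\mathcal K_{j,a}(\tau)+\mathcal D_j(\tau),\qquad \mathcal K_{j,a}(\tau)=-ih_{j,a}(\tau)[a,\cdot\,].$$
Here $\mathsf A_j$ is a known list of the non-identity Pauli operators that may occur as coherent errors. The coefficients $h_{j,a}$ are unknown, and $\mathcal D_j$ is an arbitrary unknown Lindbladian.

For Pauli operators $a$ and $F$, define $\chi_a(F)=\pm1$ by $FaF=\chi_a(F)a$. Averaging over uniform $F$ gives the decomposition
$$\mathcal D_j=\sum_a\mathcal D_{j,a},\qquad \mathcal D_{j,a}=\mathbb E_F\,\chi_a(F)\,\mathcal F\mathcal D_j\mathcal F .$$
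Conjugation by $\mathcal F$ multiplies both $\mathcal K_{j,a}$ and $\mathcal D_{j,a}$ by $\chi_a(F)$. Put $\bar h_{j,a}=\int|h_{j,a}|\,d\tau$ and $\bar d_{j,a}=\int\|\mathcal D_{j,a}\|\,d\tau$. We assume known bounds
$$\sum_{j,a}\bar h_{j,a}^2\le\lambda_c,\qquad \frac12\sum_{j,a}\bar d_{j,a}\le\lambda_s,$$
where $j$ runs over one iterate. For constant generators and Pauli dissipators, these sums are, to leading order, the coherent and stochastic parts of the total process infidelity.

The noise of a cycle is the same in every iterate of a shot. It may change arbitrarily between shots, provided that it is fixed before the random choices for that shot are made.

Let $\kappa$ be such that each $\mathsf A_j$ splits into at most $\kappa$ independent classes. A class is independent if no nonempty subset has a product proportional to $I$. We call the errors *local* if all terms have supports of bounded diameter in a coupling graph of bounded degree. Each term then overlaps boundedly many others, so a greedy partition into terms with disjoint supports gives $\kappa=O(1)$.

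### Impact of noise on the runtime

Running cycle $j$ in the Pauli *frame* $F$ means inserting $F$ before it and $H_jFH_j^\dagger$ after it. Both gates merge into the easy cycles, and $\mathcal N_j$ becomes $\mathcal F\mathcal N_j\mathcal F$. RC draws all frames independently and pools the outcomes. The next bound applies to its ideal form, with fresh frames in every shot.

**Proposition 1.** *Let $\lambda_c,\lambda_s\in[0,1]$ and $\epsilon\le1/4$. There is a two-qubit family of instances with these error rates on which every estimator that is $\epsilon$-accurate with probability $2/3$ needs at least*
$$\max\left\{\frac1{6\epsilon},\frac{\lambda_s}{18\epsilon^2}\right\}$$
*calls. If each call uses an independent uniform frame that is then discarded, it needs at least $(\lambda_c+\lambda_s)/(18\epsilon^2)$ calls.*

*Proof.* We use the classical simulation method of Ref. [16]. Let $A$ apply a Hadamard gate and $e^{-i\varphi Z_1/2}$ to qubit 1, followed by a CZ gate, with $\varphi$ accessible only through calls. For $P=X_1$ we have $\Pi=\cos\varphi$. Give the CZ in each of $A$ and $A^\dagger$ the coherent error $hZ_1$, with $2h^2=\lambda_c$, and the dissipator $\frac{\lambda_s}2(\mathcal Z_1-\mathcal I)$. All other operations are ideal.

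An accurate estimator distinguishes the values $\varphi=\pi/2\pm\alpha$, where $\sin\alpha=2\epsilon$. Its two output distributions must therefore be at total variation distance at least $1/3$. One call contributes at most $\sin\alpha$ to this distance, which gives the bound $1/(6\epsilon)$.

Dephasing commutes with CZ and with the frames. Up to operations independent of $\varphi$, a call therefore multiplies the coherence of qubit 1 by $\eta e^{\pm i\alpha}$, with $\eta=e^{-\lambda_s}$. If the frame is averaged, then $\eta=e^{-\lambda_s}\cos2h$.

Put $b=(1-\eta^2\cos^2\alpha)^{1/2}$. Both channels are mixtures of the two rotations with coherence factors $\eta\cos\alpha\pm ib$. The weights are $(1\pm v)/2$, with $v=\eta\sin\alpha/b$, and are exchanged between the two hypotheses. Thus $N$ calls can be simulated by $N$ tosses of a coin of bias $\pm v$. The distance is at most $\sqrt{1-(1-v^2)^N}\le v\sqrt N$, so
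$$N\ge\frac1{9v^2}\ge\frac{\eta^{-2}-1}{36\epsilon^2}.$$
Finally, $\eta^{-2}-1$ is at least $2\lambda_s$ in the first case and $2(\lambda_s+\lambda_c)$ in the second. ∎

No choice of depths or likelihood function can therefore remove the coherent term from the runtime of RC. The frames themselves have to be used differently.

## III. Correlated Compiling for RAE

We first describe the procedure and construct its schedules. We then bound the resulting channel and deduce the form of the measured signal.

### CC procedure

Let $g\in[-1,1]$ be the current estimate of $\Pi$. Extend $A$ by preparing an ancilla in $\sqrt c\,|0\rangle+\sqrt{1-c}\,|1\rangle$, and replace $P$ by
$$|0\rangle\langle0|\otimes P+s\,|1\rangle\langle1|\otimes I .$$
For $g\le\frac12$ take $s=1$ and $c=\frac1{2(1-g)}$. Otherwise take $s=-1$ and $c=\frac3{2(1+g)}$. Then $c\in[\frac14,1]$, and the new expectation value is
$$\cos\theta=\tfrac12+c(\Pi-g),\qquad \theta=\tfrac\pi3+x. \tag{4}$$
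This adds one control to $P$ and one to $R_0$. Only single-qubit gates depend on $g$. From now on, $A$, $P$, $G$, $\theta$ and the error rates refer to the extended circuit.

A *period* consists of six iterates, and $j$ now labels the hard cycles of a period. By Eq. (2), the ideal period $\mathcal U=\mathcal G^6$ satisfies $\|\mathcal U-\mathcal I\|\le12|x|$.

A *schedule* of length $q$ is a fixed array of Pauli operators $Q_{l,j}$ with $1\le l\le q$. A *block* of $m=6q$ iterates is compiled as follows.

1. For each cycle $j$ of the period, draw an independent uniform Pauli operator $T_j$.
2. In period $l=1,\dots,q$, run cycle $j$ in the frame $Q_{l,j}T_j$.

Each block uses fresh operators $T_j$. Every frame is still uniform, as in RC; only the correlations differ.

Let $\mathcal V_j$ be the ideal circuit from the start of a period to the start of cycle $j$. The averaged block is
$$\Phi=\mathbb E_T\,(\mathcal U\mathcal W_q)\cdots(\mathcal U\mathcal W_1),\qquad
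\mathcal W_l=\prod_j\mathcal V_j^{-1}\mathcal Q_{l,j}\mathcal T_j\,\mathcal N_j\,\mathcal T_j\mathcal Q_{l,j}\mathcal V_j, \tag{5}$$
with later cycles on the left.

### Schedules of every order

A schedule is *balanced* if $\sum_l\chi_a(Q_{l,j})=0$ for all $j$ and $a\in\mathsf A_j$. A balanced schedule has *order* $r\ge2$ if, for all purely coherent noise, $\mathbb E_T\,\mathcal W_q\cdots\mathcal W_1$ has no terms of degree $1,\dots,2r-1$ in $h$.

**Theorem 1.** *(a) Every balanced schedule has order 2. For local errors there is one with $q=O(1)$, independently of the size of the circuit.*

*(b) Let $\nu=\sum_j|\mathsf A_j|$. For every fixed $r$ there is a schedule of order $r$ whose length is polynomial in $\nu$. No locality is required.*

*Proof of (a).* A monomial in $h$ survives the average over $T$ only if each cycle occurring in it occurs at least twice. Surviving monomials of degree at most three thus involve a single cycle $j$. Up to conjugation by $\mathcal V_j$, they are terms of the Pauli twirl of the unitary channel $\prod_l\mathcal Q_{l,j}\mathcal N_j\mathcal Q_{l,j}$.

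Balance makes the first Magnus term of this product vanish. Through degree three it therefore equals $\mathcal I-i[\Omega_2+\Omega_3,\cdot\,]$, where $\Omega_k$ is the $k$th Magnus term. Twirling replaces $\Omega_2+\Omega_3$ by a multiple of $I$, so the commutator vanishes.

For local errors we use the usual colouring construction of dynamical decoupling. Colour the qubits with $b=O(1)$ colours so that each term acts on qubits of distinct colours. Let $Q_{l,j}$ run over the $4^b$ Pauli strings that are constant on each colour class. Every term anticommutes with exactly half of them. ∎

For (b), the difficulty is that a period can be repeated but not inverted. The underlying fact is that a submonoid of a finitely generated nilpotent group is the whole group if it surjects onto the abelianization [17]. We give a direct argument that also bounds the length.

*Proof of (b).* Let $\mathsf X$ be the set of pairs $\alpha=(j,a)$ in which $a\ne I$ is, up to phase, a product of at most $2r-1$ members of $\mathsf A_j$. Then $|\mathsf X|\le(\nu+1)^{2r-1}$. On tuples of frames $F=(F_j)$, the functions $\chi_\alpha(F)=\chi_a(F_j)$ are distinct nontrivial characters.

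They remain distinct and nontrivial on a subgroup $\Gamma$ of size at most $(|\mathsf X|+1)^2$. Indeed, a random $F$ separates two distinct characters with probability $1/2$. Generators can therefore be chosen so that each at least halves the number of unseparated pairs, counting the trivial character.

Work with rational formal series in noncommuting symbols $e_\alpha$. For $F\in\Gamma$ define the *letter*
$$u_F=\prod_j\exp\Big(\sum_{a:(j,a)\in\mathsf X}\chi_{j,a}(F)\,e_{j,a}\Big).$$
Its linear part is $v_F=\sum_\alpha\chi_\alpha(F)e_\alpha$. Orthogonality of characters gives
$$\sum_Fv_F=0,\qquad e_\alpha=|\Gamma|^{-1}\sum_F\chi_\alpha(F)v_F. \tag{6}$$

We construct words $\omega_k$ that contain every letter, contain no inverse letter, and equal $1$ up to terms of degree at least $k$. By Eq. (6), the product of all letters serves as $\omega_2$.

Given $\omega=\omega_k$, discard all terms of degree above $k$. Then $\omega=1+\Omega$ commutes with every letter. By the Baker–Campbell–Hausdorff formula, $\Omega$ is a homogeneous Lie polynomial of degree $k$. The Dynkin–Specht–Wever lemma states that replacing each monomial of such a polynomial by its nested bracket multiplies it by $k$. With Eq. (6), this yields integers $E>0$ and $b_{\mathbf F}$ such that
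$$E\,\Omega=\sum_{\mathbf F\in\Gamma^k}b_{\mathbf F}\,[v_{F_1},[v_{F_2},\dots,v_{F_k}]].$$

A nested group commutator of $k$ elements equals $1$ plus the nested bracket of their linear parts. For a positive integer $\ell$, take the nested group commutator of
$$u_{F_1}^{-\ell b_{\mathbf F}},\ u_{F_2}^{\ell},\ u_{F_3},\dots,u_{F_k},$$
and multiply over all $\mathbf F$. The resulting word equals $1-\ell^2E\Omega=\omega^{-E\ell^2}$. Its length is at most $B\ell$, where $B=2^k\sum_{\mathbf F}(|b_{\mathbf F}|+k)$. Choose $\ell=B+1$, so that the number $N$ of inverse letters is less than $E\ell^2$.

Every cyclic rotation of $\omega$ equals $\omega$, because $\omega$ commutes with the letters. Hence each $u_F^{-1}\omega$ equals a word without inverses. Replace each inverse letter by this word, which multiplies the total by $\omega^N$, and append $\omega^{E\ell^2-N}$. The result contains every letter and equals $1$ through degree $k$. It is our $\omega_{k+1}$.

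The monomial coefficients of $\Omega$ are multiples of $1/k!$ of magnitude at most $(\nu|\omega|)^k$, where $|\omega|$ is the word length. We may thus take $E=k\,k!\,|\Gamma|^k$, and $|\omega_{k+1}|$ is bounded by a polynomial in $\nu$ and $|\omega_k|$. For fixed $r$, the length of $\omega_{2r}$ is polynomial in $\nu$.

Through degree $2r-1$ in $h$, the Magnus expansion writes the noise unitary of cycle $j$ as $\exp(-i\sum_a\mu_{j,a}a)$. Here $(j,a)\in\mathsf X$, and $\mu_{j,a}$ has no constant term. The substitution
$$e_{j,a}\mapsto-i\chi_a(T_j)\,\mu_{j,a}\,V_j^\dagger aV_j$$
sends $u_F$ to the error unitary of a period with frames $F_jT_j$, through the same degree. Read from right to left, $\omega_{2r}$ is therefore a schedule with $\mathcal W_q\cdots\mathcal W_1=\mathcal I+O(h^{2r})$ for every $T$. It is balanced because its linear part vanishes. ∎

### Impact of CC on the noise

For a schedule of order $r$ and length $q$, define
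$$\Lambda_c=12\kappa q^2\lambda_c,\qquad \Lambda_s=2m\lambda_s,\qquad \Lambda=\Lambda_c+\Lambda_s,\qquad \beta=2\Lambda_c^r+3\Lambda_s\Lambda .$$
Call a superoperator *symmetric* if it preserves Hermiticity and is self-adjoint in the Hilbert–Schmidt inner product.

**Theorem 2.** *If $\Lambda\le1$, there is a symmetric $\mathcal S_1$ with $\|\mathcal S_1\|\le\Lambda_s/6$ such that*
$$\|\Phi-\mathcal G^m-\mathcal S\|\le\beta+4m|x|\Lambda,\qquad \mathcal S=\sum_{i=0}^5\mathcal G^{-i}\mathcal S_1\mathcal G^i. \tag{7}$$
*If the dissipators are Pauli, or the generators are constant in $\tau$, then $\mathcal S$ does not depend on the coherent errors.*

The bound involves the sum of the squared error angles. The sum of the angles themselves may be arbitrarily large.

*Proof.* Expand Eq. (5) in a Dyson series. Give weight one to each factor $\mathcal K_{j,a}$ and weight two to each $\mathcal D_{j,a}$.

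*Step 1: a majorant.* A monomial depends on $T$ only through a product of characters, whose mean is $0$ or $1$. Replace every factor by its norm and every ideal map by $1$, keeping this product of characters. The total norm of the surviving monomials of weight $i$ is then at most the coefficient of $z^i$ in $\mathbb E\exp(zY_c+z^2Y_s)$, where
$$Y_c=2q\sum_{j,a}\bar h_{j,a}\chi_a(T_j),\qquad Y_s=q\sum_{j,a}\bar d_{j,a}\chi_a(T_j).$$
Monomials without dissipators are bounded by $\mathbb E e^{zY_c}$, and the others by $\mathbb E\,e^{zY_c}(e^{z^2Y_s}-1)$. Both series have nonnegative coefficients.

Clearly $|Y_s|\le\Lambda_s$. Signs in one independent class are independent and uniform, and different cycles are independent. Hölder's inequality over the $\kappa$ classes and $\cosh t\le e^{t^2/2}$ give
$$\mathbb Ee^{zY_c}\le\exp\Big(2\kappa q^2z^2\sum_{j,a}\bar h_{j,a}^2\Big)\le e^{z^2\Lambda_c}.$$

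*Step 2: removing the ideal periods.* The term of weight zero is $\mathcal G^m$. In all other monomials, replace the $q$ copies of $\mathcal U$ by $\mathcal I$. By Step 1 with $z=1$, the total change is at most $12q|x|(e^\Lambda-1)\le4m|x|\Lambda$.

*Step 3: purely coherent terms.* Those of weight below $2r$ now sum to zero. Evaluating their majorant at $z^2=1/\Lambda_c\ge1$ bounds the rest by $(e-1)\Lambda_c^r$.

*Step 4: dissipative terms of weight at least four.* Evaluating their majorant at $z^2=1/\Lambda$ bounds them by
$$\Lambda^2e^{\Lambda_c/\Lambda}\big(e^{\Lambda_s/\Lambda}-1\big)\le e\Lambda_s\Lambda .$$
Steps 3 and 4 together contribute at most $\beta$.

*Step 5: the remaining terms.* A single dissipator survives only if its label is $a=I$. A product of one $\mathcal K$ and one $\mathcal D$ survives only if their labels $(j,a)$ agree.

For such a pair put $s_l=\chi_a(Q_{l,j})$. Balance gives $\sum_{l>l'}s_ls_{l'}=-q/2$. Adding the $q$ terms with $l=l'$, the product $\mathcal K_{j,a}(\tau)\mathcal D_{j,a}(\tau')$ has coefficient $\frac q2\operatorname{sgn}(\tau-\tau')$. The reversed product has the opposite coefficient. The remaining terms therefore sum to $\mathcal S=q\sum_j\mathcal V_j^{-1}\mathcal B_j\mathcal V_j$, where
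$$\mathcal B_j=\int\mathcal D_{j,I}\,d\tau+\frac12\sum_{a\in\mathsf A_j}\iint\operatorname{sgn}(\tau-\tau')\,[\mathcal K_{j,a}(\tau),\mathcal D_{j,a}(\tau')]\,d\tau\,d\tau' .$$

The map $\mathcal B_j$ preserves Hermiticity and commutes with all Pauli conjugations. It is thus real and diagonal in the Pauli basis, hence symmetric. Since $\Lambda_c\le1$ implies $\bar h_{j,a}\le1/2$,
$$\|\mathcal B_j\|\le\bar d_{j,I}+\sum_{a\in\mathsf A_j}2\bar h_{j,a}\bar d_{j,a}\le\sum_a\bar d_{j,a}.$$
Let $\mathcal S_1$ be the contribution of the first iterate to $\mathcal S$. Its norm is at most $2q\lambda_s=\Lambda_s/6$, and the other five iterates contribute its conjugates. In the two special cases of the theorem, the double integral vanishes. ∎

For purely coherent noise, $\mathcal S=0$. A circuit of $L=km$ iterates is then within $2k\Lambda_c^r+4L|x|\Lambda_c$ of the ideal circuit, which obeys Eq. (3) with $f=1$.

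### Impact of CC on the likelihood function

Even Pauli noise need not produce the exponential decay of Eq. (3). We therefore use a signal on which $\mathcal S$ has no effect when $x=0$.

Prepare $|A\rangle$ or $P|A\rangle$ with equal probability, apply $k$ blocks, and measure $P$. Reverse the sign of the outcome if $P|A\rangle$ was prepared. The result is $\pm1$ with probability $(1\pm y)/2$, which defines $y$.

The two preparations use ordinary RC. We assume that each averaged state is within $\zeta/2$ of its ideal value in trace norm. We also assume that the measured observable is within $\zeta/2$ of $P$ in operator norm.

**Lemma 1.** *If $\Lambda\le1$ and $L=km$, then*
$$|y+\sin\theta\sin2Lx|\le2L|x|\big(e^{k\Lambda_s}-1\big)+e^{k\Lambda_s}\big(k\beta+6L|x|\Lambda\big)+\zeta .$$

*Proof.* Let $\Delta=\frac12(|A\rangle\langle A|-P|A\rangle\langle A|P)=\frac12\sin\theta\,\sigma_x$, which has trace norm at most one. Up to an error $\zeta$, we have $y=\operatorname{tr}[P\Phi^k(\Delta)]$. Since $L$ is a multiple of six, the ideal value is
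$$\operatorname{tr}[P\mathcal G^L(\Delta)]=-\sin\theta\sin2L\theta=-\sin\theta\sin2Lx .$$

Define $G_0$ by replacing $\theta$ with $\pi/3$ in Eq. (2), and put $\mathcal S_0=\sum_{i=0}^5\mathcal G_0^{-i}\mathcal S_1\mathcal G_0^i$. This map is symmetric and has norm at most $\Lambda_s$. It commutes with $\mathcal G_0$ because $G_0^6=I$.

From $\|\mathcal G^i-\mathcal G_0^i\|\le2i|x|$ we get $\|\mathcal S-\mathcal S_0\|\le10|x|\Lambda_s\le2m|x|\Lambda$. Theorem 2 and a telescoping sum now give
$$\|\Phi^k-(\mathcal G^m+\mathcal S_0)^k\|\le e^{k\Lambda_s}(k\beta+6L|x|\Lambda).$$
Expand the power, and replace $\mathcal G^m$ by $\mathcal I$ in every term containing $\mathcal S_0$. Since $\|\mathcal G^m-\mathcal I\|\le2m|x|$,
$$\|(\mathcal G^m+\mathcal S_0)^k-\mathcal G^L-\mathcal R\|\le2L|x|\big(e^{k\Lambda_s}-1\big),\qquad \mathcal R=(\mathcal I+\mathcal S_0)^k-\mathcal I .$$

It remains to show that $\operatorname{tr}[P\mathcal R(\sigma_x)]=0$. As in Ref. [8], the reason is self-adjointness. The map $\mathcal R$ is symmetric and commutes with $\mathcal G_0$, which rotates the real plane spanned by $\sigma_x,\sigma_z$ through $2\pi/3$. The compression of $\mathcal R$ to that plane is a real symmetric matrix commuting with this rotation, so it is a scalar. Hence $\operatorname{tr}[\sigma_z\mathcal R(\sigma_x)]=0$.

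Moreover, $(\mathcal I+\mathcal G_0+\mathcal G_0^2)\mathcal R(\sigma_x)=0$, while $\mathcal G_0$ fixes $P_\perp$. Hence $\operatorname{tr}[P_\perp\mathcal R(\sigma_x)]=0$ as well. ∎

## IV. CC-assisted RAE

The errors in Lemma 1 that are proportional to $|x|$ shrink as the estimate $g$ improves. We exploit this by halving the uncertainty in stages, as in robust phase estimation [18].

### Performance under general noise

First use direct averaging to find $g$ within $w=1/(20m)$ of $\Pi$. While $w>\epsilon$, perform the following stage with an allotted failure probability $\delta'$.

1. Set the ancilla from $g$ as in Eq. (4).
2. Put $k=\lfloor\min\{1/(8\Lambda_s),\,1/(8mw)\}\rfloor$ and $L=km$.
3. Average $\lceil200\ln(2/\delta')/(Lw)^2\rceil$ outcomes of the experiment of Lemma 1 to obtain $\hat y$.
4. Replace $g$ by $g+\hat y/(2Lc)$, clipped to $[-1,1]$, and halve $w$.

**Theorem 3.** *Use a schedule of order $r$, and suppose that $\Lambda\le1/150$ and $\zeta\le1/(200m)$. For every*
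$$\epsilon\ge50\beta/m+2000\,\zeta\lambda_s, \tag{8}$$
*the algorithm returns $g$ with $|g-\Pi|\le\epsilon$ with probability at least $1-\delta$. Its runtime is at most*
$$C_0\left(m^2+\frac1\epsilon+\frac{\lambda_s}{\epsilon^2}\right)\ln\frac2\delta,$$
*where $C_0$ is an absolute constant. This holds for every $\Pi\in[-1,1]$.*

*Proof.* Direct averaging, with $c=1$, has bias at most $\zeta$. It therefore reaches accuracy $1/(20m)$ with $O(m^2\ln(2/\delta))$ calls, except with probability $\delta/2$.

Suppose that $|\Pi-g|\le w$ at the start of a stage. The choice of $k$ ensures
$$k\ge1,\qquad k\Lambda_s\le\tfrac18,\qquad Lw\le\tfrac18,\qquad \frac1L\le16\max\{w,2\lambda_s\}. \tag{9}$$
Since $w\le1/120$, Eq. (4) gives $|x|\le1.2\,cw\le0.01$, and so $2L|x|\le0.3$. By the mean value theorem, $c(\Pi-g)=-x\sin\tilde\theta$ for some $\tilde\theta$ between $\pi/3$ and $\theta$. Therefore
$$|2Lc(\Pi-g)+\sin\theta\sin2Lx|\le\tfrac16|2Lx|^3+2Lx^2\le0.06\,Lcw .$$

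We bound the errors in Lemma 1 using $c\ge1/4$, $w>\epsilon$ and Eqs. (8) and (9).

- The terms proportional to $|x|$ total at most $0.312\,L|x|\le0.375\,Lcw$.
- The term $e^{1/8}k\beta$ is at most $e^{1/8}Lw/50\le0.091\,Lcw$.
- The last term obeys $\zeta\le16L\max\{\zeta w,2\zeta\lambda_s\}\le0.064\,Lcw$.

Thus $|y-2Lc(\Pi-g)|\le0.6\,Lcw$ for each shot, whatever its noise. By the Azuma–Hoeffding inequality, $\hat y$ is within $Lw/10\le0.4\,Lcw$ of the average of these conditional means, except with probability $\delta'$. The updated estimate is then within $w/2$ of $\Pi$.

A shot uses $2L+1$ calls, so by Eq. (9) a stage costs $O((1/w+\lambda_s/w^2)\ln(2/\delta'))$. Number the stages backwards as $i=1,2,\dots$, so that stage $i$ has $w>2^{i-1}\epsilon$. Allot it $\delta'=2^{-i-1}\delta$. These probabilities sum to at most $\delta/2$, and summing the costs gives the stated runtime. ∎

Combining Theorems 1 and 3 gives two consequences, stated for constant $\delta$.

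**Corollary.** *(a) For local coherent errors, let $\lambda=\lambda_c+\lambda_s+\zeta$. There are constants $\lambda_*,C>0$, depending only on the degree of the graph and the range of the errors, such that the runtime (1) is attained whenever $\lambda\le\lambda_*$ and $C\lambda^2\le\epsilon\le1$.*

*(b) For every $r$ and arbitrary lists $\mathsf A_j$, there is a polynomial $p_r$ with the following property. If $\lambda\le1/p_r(\nu)$, the runtime (1) is attained, after a start-up cost $p_r(\nu)$, for all*
$$\epsilon\ge p_r(\nu)\,(\lambda_c^r+\lambda_s\lambda).$$

### Performance under residual $ZZ$ interactions

The noise model of Ref. [6] admits a very short schedule. Up to a phase, its CNOT from qubit 1 to qubit 2 is
$$e^{i\pi Z_1/4}\,e^{i(\gamma Z_1X_2+\Xi)t_{\rm gate}}\,e^{i\pi X_2/4}.$$
Here $\gamma$ is the cross-resonance coupling, and $\Xi=\sum\xi_{uv}Z_uZ_v$ runs over the edges touching either qubit. The error Hamiltonian is
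$$-t_{\rm gate}\,W(\tau)^\dagger\,\Xi\,W(\tau),\qquad W(\tau)=e^{i\gamma t_{\rm gate}\tau Z_1X_2}e^{i\pi X_2/4}.$$
Amplitude and phase damping enter through $\mathcal D_j$.

Suppose that the coupling graph is bipartite, as are trees and square or heavy-hexagon lattices. Let $Q$ apply $X$ to every qubit in the same class as the target. It commutes with $W(\tau)$ and anticommutes with $\Xi$. The two-step schedule $(I,Q)$ is therefore balanced for all values of the couplings.

The error terms form two independent classes. One contains $Z_1Z_u$ and $Z_vY_2$, and the other contains $Z_vZ_1Z_2$. Here $u\ne2$ neighbours the control and $v$ neighbours the target. Hence Theorem 3 applies with $q=\kappa=2$ and $m=12$. We may take $\lambda_c=\sum(\xi_{uv}t_{\rm gate})^2$, summed over the CNOTs of an iterate and their edges.

For this model, CC amounts to running six randomly compiled iterates and then running them again with each frame multiplied by its $Q$.

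### Summary of results

1. RC can require $\Omega((\lambda_c+\lambda_s)/\epsilon^2)$ calls, whereas CC needs $O(1/\epsilon+\lambda_s/\epsilon^2)$ in the range (8). By Proposition 1, the latter is optimal up to a constant.
2. For local, purely coherent noise and $\epsilon$ of order $\lambda_c^2$, the worst-case runtime falls from $\Omega(\lambda_c^{-3})$ to $O(\lambda_c^{-2})$.
3. Under RC, Heisenberg scaling can end at $\epsilon\sim\lambda_c$. Under CC with $\lambda_s=0$, it continues to order $\lambda_c^r$ for any fixed $r$.

## V. Conclusion

Independent twirling makes coherent errors as costly as stochastic ones in amplitude estimation. We have shown that correlating the twirls between iterates avoids this cost. Beyond one extra control on $P$ and on $R_0$, each iterate keeps the entangling gates of RAE, and the estimator does not rely on the exponential decay model.

The guarantees have limits. They assume gate-independent noise on single-qubit gates and noise that is stable within a shot. The constants are conservative and require a small error per iterate, so they do not cover the strongly damped circuits of Ref. [6]. The degree of $p_r$ grows rapidly with $r$, and stochastic noise leaves an accuracy limit of order $\lambda_s(\Lambda+\zeta)$. We have not tested the method numerically or on hardware; the two-step schedule for $ZZ$ interactions is the natural first test.
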